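\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tcX}{\widetilde{\cX}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\DHm}{\mathrm{DH}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
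\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}

\title[Duistermaat-Heckman measures and hyperplane sections]{Duistermaat-Heckman measures, hyperplane sections and almost trivial test configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Boucksom, Hisamoto and Jonsson that describes the Duistermaat-Heckman measure of a test configuration for an arbitrary polarized scheme and characterizes almost triviality. The measure of a $\G_m$-variety is a cone over the measure of any invariant hyperplane section. One such section gives piecewise polynomiality, and two sections of different weights rule out atoms. We also reprove their characterization of lc and klt pairs by the non-Archimedean entropy, without using log canonical modifications.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
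\tableofcontents

\section*{Introduction}

Let $(X,L)$ be a polarized scheme over an algebraically closed field $k$ of any characteristic. Thus $X$ is projective, possibly reducible or non-reduced, and $L$ is an ample $\Q$-line bundle. An \emph{ample test configuration} $(\cX,\cL)$ for $(X,L)$ is a flat, proper, $\G_m$-equivariant family $\cX\to\A^1=\Spec k[t]$, with a relatively ample, linearized $\Q$-line bundle $\cL$ and an identification $(\cX_1,\cL_1)\simeq(X,L)$. The action identifies $\cX\setminus\cX_0$ with $X\times\G_m$, and $\cX$ is \emph{trivial} if this extends to an isomorphism $\cX\simeq X\times\A^1$. It is \emph{almost trivial} if each of its top-dimensional irreducible components, taken with the reduced structure, has trivial normalization.

Almost trivial test configurations must be set aside in the definition of K-stability~\cite{LX}. To know that uniform K-stability implies K-stability, one needs to see that they are the only test configurations of norm zero. Boucksom, Hisamoto and Jonsson~\cite{BHJ} deduced this from a structure theorem for Duistermaat-Heckman measures. Our main aim is to prove that theorem, in its full generality, from textbook facts alone. Theorem~A, Corollary~B and Theorem~C below are all due to~\cite{BHJ}, whose lettering we keep.

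\subsection*{Duistermaat-Heckman measures}
Write $H^0(\cX_0,m\cL_0)_\la$ for the space of sections of weight $\la\in\Z$. The \emph{Duistermaat-Heckman measure} of $(\cX,\cL)$ is the weak limit, along sufficiently divisible $m$,
$$
\DHm_{(\cX,\cL)}:=\lim_{m\to\infty}\sum_{\la\in\Z}\frac{\dim H^0(\cX_0,m\cL_0)_\la}{\dim H^0(\cX_0,m\cL_0)}\,\delta_{\la/m}.
$$
The existence of the limit will be part of our argument.

\begin{thmA}
The following hold for every ample test configuration $(\cX,\cL)$ of a polarized scheme $(X,L)$.
\begin{itemize}
\item[(i)] $\DHm_{(\cX,\cL)}$ is the sum of finitely many point masses and an absolutely continuous measure with piecewise polynomial density.
\item[(ii)] $\DHm_{(\cX,\cL)}$ is a finite sum of point masses if and only if $(\cX,\cL)$ is almost trivial.
\end{itemize}
\end{thmA}

Let $\bar\la$ be the barycenter of $\DHm_{(\cX,\cL)}$, and let $\|(\cX,\cL)\|_p$ be the norm of $\la-\bar\la$ in $L^p(\DHm_{(\cX,\cL)})$.

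\begin{corB}
If $X$ is a variety and $p\in[1,\infty]$, then
$$
\DHm_{(\cX,\cL)}\text{ is a Dirac mass}\iff\|(\cX,\cL)\|_p=0\iff\text{the normalization of $\cX$ is trivial}.
$$
\end{corB}

The proof rests on a single identity. Let $Z\subset\P^N$ be a $\G_m$-invariant variety, and cut it by a coordinate of weight $a$ that is not identically zero on $Z$. Then the measure of $Z$ is a cone, with vertex $a$, over the measure of the section. Existence and piecewise polynomiality follow by induction on the dimension. Moreover, a cone can have an atom only at its vertex, and we are free to choose the coordinate. Hence there are no atoms unless $Z$ is pointwise fixed. This reduces~(ii) to the case of a pointwise fixed central fiber, which is settled by a linear projection.

\subsection*{Singularities of pairs}
The same coordinates are useful for the other main theorem of~\cite{BHJ}. Suppose that $k$ has characteristic zero, that $X$ is a normal variety of dimension $n\ge1$, and that $B$ is an effective $\Q$-divisor with $K_X+B$ $\Q$-Cartier. Write $A$ for the log discrepancy function of $(X,B)$ on divisorial valuations, extended by $0$ at the trivial valuation. For a normal, ample test configuration with $\cX_0=\sum_Eb_EE$, let $v_E$ be the restriction of $b_E^{-1}\ord_E$ to $k(X)\subset k(X)(t)$. The \emph{non-Archimedean entropy} and \emph{$J$-functional} are
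$$
H_B^\NA(\cX,\cL):=\sum_E\frac{b_E(E\cdot\cL^n)}{(L^n)}A(v_E),
\qquad
J^\NA(\cX,\cL):=\la_{\max}-\bar\la,
$$
where $\la_{\max}$ is the maximum of the support of $\DHm_{(\cX,\cL)}$.

\begin{thmC}
The pair $(X,B)$ is lc (resp.\ klt) if and only if $H_B^\NA$ is nonnegative (resp.\ positive) on all nontrivial normal, ample test configurations for $(X,L)$. If it is klt, then there is $\delta>0$ such that $H_B^\NA\ge\delta J^\NA$ on all normal, ample test configurations.
\end{thmC}

\subsection*{Relation to other works}
The proof of Theorem~A in~\cite{BHJ} constructs the measure from its moments, shows that it is invariant under normalization, and then studies a filtration of the section ring of $X$. It uses the theory of Okounkov bodies for volumes of graded linear series, a structure theorem for finitely generated families of ideals, Rees valuations and Izumi's theorem. None of these enters our proof of Theorem~A, which needs only Hilbert polynomials, prime filtrations of modules and Zariski's connectedness theorem.

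Several ideas below have earlier sources. The algebraic Duistermaat-Heckman measure and the statement that it is piecewise polynomial go back to Brion and Procesi~\cite{BP}, although their proof is described as incomplete in~\cite[\S3.1]{BHJ}. For schemes with finitely many fixed points, Knutson~\cite{Knu} writes the measure as a sum of projected simplices, with coefficients given by a recursion over invariant hyperplane sections. Our induction is a version of that recursion, with no hypothesis on fixed points. Letting the hyperplane vary is what makes it yield~(ii) as well as~(i). Dervan~\cite[Theorem~1.3 and~\S4]{Der} characterizes test configurations of norm zero for normal complex varieties, also by way of the action on the reduced central fiber. The projection in Proposition~\ref{prop:fixed} was used for manifolds by Stoppa~\cite[proof of Proposition~3.3]{Sto}; see also~\cite{Oda2}.

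For Theorem~C we keep the strategy of~\cite{Oda1,OS,BHJ}, and, like~\cite{BHJ}, we use the finite generation theorem of~\cite{BCHM}. The proof in~\cite{BHJ} treats non-lc pairs separately, by means of the log canonical modifications of Odaka and Xu~\cite{OX}. We replace that theorem by an elementary estimate, so that one construction handles both non-lc and non-klt pairs. We do not revisit the other results of~\cite{BHJ}, such as the log canonicity of K-semistable pairs.

\subsection*{Structure of the paper}
Section~\ref{sec:DH} deals with invariant subschemes of projective space. Theorem~A and Corollary~B are proved in Section~\ref{sec:test}, and Theorem~C in Section~\ref{sec:pairs}.

\section{Duistermaat-Heckman measures and hyperplane sections}\label{sec:DH}

A \emph{variety} is a reduced and irreducible scheme. In this section $\G_m$ acts on $\P^N$, with coordinates $x_0,\dots,x_N$ of weights $a_0,\dots,a_N\in\Z$. The ring $P=k[x_0,\dots,x_N]$ is thus bigraded by degree and weight.

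Let $Y\subset\P^N$ be a nonempty invariant closed subscheme, and let $S$ be the quotient of $P$ by any bihomogeneous ideal defining $Y$. Set
$$
\nu_m(S):=\sum_{\la\in\Z}(\dim S_{m,\la})\,\delta_{\la/m},
\qquad
\DHm_Y:=\lim_{m\to\infty}\frac{\nu_m(S)}{\dim S_m},
$$
provided the weak limit exists. The choice of ideal is irrelevant, since $S_m=H^0(Y,\cO(m))$ for $m\gg1$. The measures $\nu_m(S)$ are all supported in $[\min a_i,\max a_i]$.

For an invariant subvariety $Z$ we put
$$
\La(Z):=\{a_i\mid x_i\text{ is not identically zero on }Z\}.
$$
A point of $\P^N$ is fixed if and only if its nonzero coordinates all have the same weight. Hence $Z$ is pointwise fixed if and only if $\La(Z)$ has a single element.

\begin{thm}\label{thm:DH}
The measure $\DHm_Y$ exists for every $Y$ as above. Furthermore:
\begin{itemize}
\item[(i)] on each connected component of $\R\setminus\{a_0,\dots,a_N\}$, the function $T_Y(\la):=\DHm_Y([\la,\infty))$ is a polynomial of degree at most $\dim Y$;
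\item[(ii)] if $Z$ is an invariant subvariety, then $\DHm_Z$ is supported in the convex hull of $\La(Z)$; it equals $\delta_a$ if $\La(Z)=\{a\}$, and it has no atoms if $\La(Z)$ has at least two elements.
\end{itemize}
\end{thm}

The proof alternates between two operations: passing to components, and cutting by a coordinate.

\begin{lem}\label{lem:add}
Let $Z$ run over the top-dimensional irreducible components of $Y$, with their reduced structure, and let $m_Z$ be the multiplicity of $Y$ along $Z$. If every $\DHm_Z$ exists, then so does $\DHm_Y$, and
$$
\DHm_Y=\sum_Z\frac{m_Z\deg Z}{\deg Y}\,\DHm_Z.
$$
\end{lem}

\begin{proof}
As in~\cite[Proposition~I.7.4]{Har}, $S$ has a finite filtration by bigraded submodules whose quotients are, up to a shift of bidegree, of the form $P/\fp$ with $\fp$ a bihomogeneous prime. Localizing shows that the prime of $Z$ occurs $m_Z$ times. With $n=\dim Y$, each occurrence contributes $(\deg Z)m^n/n!+o(m^n)$ to $\dim S_m$, and all the other primes contribute $o(m^n)$. The result follows, since $\nu_m$ is additive in exact sequences and a fixed shift of bidegree does not affect the limit of $m^{-n}\nu_m$.
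\end{proof}

\begin{lem}\label{lem:cone}
Let $Z$ be an invariant subvariety of dimension $n\ge1$. Let $x$ be a coordinate of weight $a$ that is not identically zero on $Z$, and let $Y$ be the scheme $Z\cap\{x=0\}$. If $\DHm_Y$ exists, then so does $\DHm_Z$, and it is the image of $\DHm_Y\otimes n\theta^{n-1}d\theta$ under the map
$$
\R\times(0,1)\to\R,\qquad(\la,\theta)\mapsto a+\theta(\la-a).
$$
\end{lem}

\begin{proof}
Subtracting $a$ from all the $a_i$ translates all the measures by $-a$, so we may assume $a=0$. Let $S$ be the homogeneous coordinate ring of $Z$, and $S':=S/xS$. As $S$ is a domain, the sequences
$$
0\to S_{m-1,\la}\xrightarrow{\ x\ }S_{m,\la}\to S'_{m,\la}\to0
$$
are exact. Thus $Y$ has dimension $n-1$ and degree $d:=\deg Z$, and $\dim S_{m,\la}=\sum_{j=0}^m\dim S'_{j,\la}$. For a bounded Lipschitz function $f$, this gives
$$
\int f\,d\nu_m(S)=f(0)+\sum_{j=1}^m\int f\left(\tfrac jm\la\right)\nu_j(S')(d\la).
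$$
Put $g(\theta):=\int f(\theta\la)\,\DHm_Y(d\la)$. The functions $\la\mapsto f(\theta\la)$, $0\le\theta\le1$, are uniformly bounded and equicontinuous. Hence the $j$th term of the sum equals
$$
\frac{d\,j^{n-1}}{(n-1)!}\bigl(g(j/m)+o(1)\bigr)
$$
as $j\to\infty$, uniformly in $m\ge j$. Dividing by $\dim S_m\sim d\,m^n/n!$, we obtain a Riemann sum for $\int_0^1g(\theta)\,n\theta^{n-1}d\theta$, up to an error that tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DH}]
We prove existence and~(i) by induction on the dimension $n$. By Lemma~\ref{lem:add}, it suffices to treat a variety $Z$. Let $a:=\min\La(Z)$. If $n=0$, then $Z$ is a fixed point and $\DHm_Z=\delta_a$.

If $n\ge1$, we apply Lemma~\ref{lem:cone} to a coordinate of weight $a$, and find that $\DHm_Z$ exists. Translate so that $a=0$. The coordinate ring of $Z$ then has nonnegative weights, so $T_Z(\la)=1$ for $\la\le0$. For $\la>0$, the lemma and the substitution $u=\la/\theta$ give
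$$
T_Z(\la)=\int_0^1T_Y(\la/\theta)\,n\theta^{n-1}d\theta=n\la^n\int_\la^\infty T_Y(u)\,u^{-n-1}du.
$$
On a subinterval of $(0,\infty)$ where $T_Y(u)=\sum_{j<n}c_ju^j$, we therefore have
$$
T_Z(\la)=C\la^n+\sum_{j<n}\frac{n\,c_j}{n-j}\la^j
$$
for some constant $C$. This completes the induction.

We turn to~(ii). The coordinate ring of $Z$ is generated by coordinates with weights in $\La(Z)$. This gives the claim on the support, and with it the case $\La(Z)=\{a\}$. In the remaining case $\dim Z\ge1$, and Lemma~\ref{lem:cone} applies with \emph{any} $a\in\La(Z)$. Given $c\ne a$ and $\la\in\R$, the equation $a+\theta(\la-a)=c$ has at most one solution $\theta$, so $\DHm_Z(\{c\})=0$ by Fubini's theorem. Using two different values of $a$, we see that there are no atoms.
\end{proof}

\section{Almost trivial test configurations}\label{sec:test}

\subsection{Coordinates}\label{sec:coord}
Let $(\cX,\cL)$ be an ample test configuration for a polarized scheme $(X,L)$. Our sign convention is that $t$ has weight $-1$. Choose $r\ge1$ such that $r\cL$ is a linearized, relatively very ample line bundle. The finite $k[t]$-module $H^0(\cX,r\cL)$ is generated by nonzero weight vectors $x_0,\dots,x_N$, of weights $a_0,\dots,a_N$. They define an equivariant closed embedding
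$$
\cX\subset\P^N\times\A^1.
$$
Section~\ref{sec:DH} applies to $\cX_0\subset\P^N$. In particular, $\DHm_{(\cX,\cL)}$ exists, and is the image of $\DHm_{\cX_0}$ under $\la\mapsto\la/r$.

\subsection{Pointwise fixed central fibers}

\begin{prop}\label{prop:fixed}
If $\cX$ is a variety, the following are equivalent:
\begin{itemize}
\item[(i)] every closed point of $\cX_0$ is fixed by $\G_m$;
\item[(ii)] there is $a\in\Z$ such that $\La(Z)=\{a\}$ for all irreducible components $Z$ of $\cX_0$;
\item[(iii)] the normalization $\tcX$ is trivial.
\end{itemize}
\end{prop}

\begin{proof}
Note that $X$ is a variety, since $X\times\G_m$ is open in $\cX$. Let $\tX$ be its normalization.

Assume~(i). The ring $H^0(\cX,\cO_\cX)$ is finite over $k[t]$ and contained in $H^0(X\times\G_m,\cO)=k[t,t^{-1}]$, so it equals $k[t]$. By Zariski's connectedness theorem~\cite[Corollary~III.11.3]{Har}, $\cX_0$ is connected. The fixed locus of $\P^N$ is a disjoint union of linear subspaces, one for each weight. The support of $\cX_0$ lies in one of them, which is~(ii).

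Assume~(ii), and number the coordinates so that those of weight $a$ are $x_0,\dots,x_p$. Their common zero locus in $\cX$ misses $\cX_0$. Its image in $\A^1$ is closed, invariant and avoids $0$, so it is empty. We thus get a morphism
$$
f=([x_0:\dots:x_p],t)\colon\cX\to\P^p\times\A^1.
$$
It is proper, and it is affine because the sets $\cX\cap\{x_i\ne0\}$ are affine. Hence $f$ is finite. The ratios $x_i/x_j$ with $i,j\le p$ are invariant, so on $X\times\G_m$ we have $f=g\times\mathrm{id}$, where $g\colon X\to\P^p$ is the finite morphism induced on $\cX_1$. Now $\tcX$ and $\tX\times\A^1$ are normal varieties, finite over $g(X)\times\A^1$, and their maps to $g(X)\times\A^1$ agree on the common open subset $\tX\times\G_m$. Both are therefore the normalization of $g(X)\times\A^1$ in the field $k(X)(t)$. This proves~(iii).

Finally, (iii) implies~(i) because $\tX\times\A^1=\tcX\to\cX$ is equivariant and surjective.
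\end{proof}

\subsection{Proof of Theorem A and Corollary B}

\begin{proof}[Proof of Theorem A]
The measure $\DHm_{\cX_0}$ is the distributional derivative of $-T_{\cX_0}$, so (i) follows from Theorem~\ref{thm:DH}~(i).

Let $n=\dim X$. By Lemma~\ref{lem:add} and Theorem~\ref{thm:DH}~(ii), $\DHm_{\cX_0}$ is a finite sum of point masses if and only if all $n$-dimensional components of $\cX_0$ are pointwise fixed.

By flatness, the reduced irreducible components of $\cX$ are the closures $\cX^\alpha$ of $X^\alpha\times\G_m$, where the $X^\alpha$ are those of $X$. Each $\cX^\alpha$ is flat over $\A^1$~\cite[Proposition~III.9.7]{Har}, and is thus an ample test configuration for $X^\alpha$. Its central fiber has pure dimension $\dim X^\alpha$. The $n$-dimensional components of $\cX_0$ are therefore exactly the components of the fibers $\cX^\alpha_0$ with $\dim X^\alpha=n$. By Proposition~\ref{prop:fixed}, they are all pointwise fixed if and only if each such $\cX^\alpha$ has trivial normalization. This proves~(ii).
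\end{proof}

\begin{proof}[Proof of Corollary B]
The first equivalence is clear from the definition of the norm. If the measure is a Dirac mass, then $\tcX$ is trivial by Theorem~A. Conversely, if $\tcX$ is trivial, then condition~(ii) of Proposition~\ref{prop:fixed} holds for the variety $\cX_{\mathrm{red}}$. Lemma~\ref{lem:add} and Theorem~\ref{thm:DH}~(ii) then give $\DHm_{\cX_0}=\delta_a$.
\end{proof}

\section{Entropy and singularities of pairs}\label{sec:pairs}

From now on $k$ has characteristic zero, and $X$, $B$, $L$ are as in Theorem~C. On restricting a valuation from $k(X)(t)$ to $k(X)$, the transcendence degree of the residue field drops by at most one. Each $v_E$ is thus trivial or divisorial~\cite[Lemma~2.45]{KM}, and $H_B^\NA$ is well defined. We write
$$
H_B^\NA(\cX,\cL)=\sum_Ec_EA(v_E),\qquad c_E:=\frac{b_E(E\cdot\cL^n)}{(L^n)}>0.
$$
By flatness, the $c_E$ are the coefficients of Lemma~\ref{lem:add} for $Y=\cX_0$.

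Fix a projective log resolution $\mu\colon X'\to X$, with a simple normal crossing divisor $\sum_iF_i$ that contains the exceptional divisors and the strict transform of $B$. Setting $A_i:=A(\ord_{F_i})$, we have
\begin{equation}\label{equ:res}
K_{X'}+\sum_i(1-A_i)F_i=\mu^*(K_X+B).
\end{equation}
The pair $(X,B)$ is lc (resp.\ klt) if and only if all $A_i\ge0$ (resp.\ all $A_i>0$); see~\cite[\S2.3]{KM}.

\subsection{The uniform lower bound}

\begin{prop}\label{prop:lower}
If $(X,B)$ is klt, there is $\delta>0$ such that $H_B^\NA\ge\delta J^\NA$ on all normal, ample test configurations.
\end{prop}

\begin{proof}
We first recall the standard proof that there is $\delta>0$ with
\begin{equation}\label{equ:alpha}
A(v)\ge\delta\,v(s)/r
\end{equation}
for all divisorial or trivial $v$, all $r\ge1$ with $rL$ a line bundle, and all nonzero $s\in H^0(X,rL)$. Pick $\eta\in(0,1]$ with $\eta\le A_i$ for all $i$. Since $(X',\sum_iF_i)$ is lc, \eqref{equ:res} gives $A\ge\eta A_{X'}$, where $A_{X'}$ is the log discrepancy function of $(X',0)$. Let $M$ be very ample on $X'$, and $d:=(\mu^*L\cdot M^{n-1})$. The divisor of $\mu^*s$ has degree $rd$ with respect to $M$, hence multiplicity at most $rd$ at every point. On a smooth variety, an effective $\Q$-divisor of multiplicity less than $1$ everywhere is klt~\cite[Proposition~9.5.13]{Laz}. Thus $v(s)\le rdA_{X'}(v)$, and \eqref{equ:alpha} holds with $\delta=\eta/d$.

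Now let $(\cX,\cL)$ be normal and ample, and take coordinates as in~\S\ref{sec:coord}, with $a_0=\max_ia_i$. The restrictions $s_i\in H^0(X,rL)$ of the $x_i$ to $\cX_1$ are nonzero, and comparing weights gives
$$
x_0/x_j=t^{a_j-a_0}s_0/s_j\quad\text{in }k(X)(t).
$$
Given a component $E$ of $\cX_0$, choose $x_j$ not identically zero on $E$ with $a_j=\min\La(E)$. Then $\ord_E(x_0/x_j)\ge0$ and $v_E(s_j)\ge0$, so
$$
v_E(s_0)\ge a_0-\min\La(E)\ge a_0-\int\la\,\DHm_E(d\la)
$$
by Theorem~\ref{thm:DH}~(ii). Multiply by $c_E$ and sum over $E$. By \eqref{equ:alpha}, Lemma~\ref{lem:add} and the inequality $a_0\ge r\la_{\max}$, we get
$$
H_B^\NA(\cX,\cL)\ge\frac\delta r\,(a_0-r\bar\la)\ge\delta J^\NA(\cX,\cL).
$$
\end{proof}

\subsection{Test configurations of nonpositive entropy}

\begin{prop}\label{prop:neg}
If $(X,B)$ is not klt, then some nontrivial normal, ample test configuration has $H_B^\NA\le0$. If $(X,B)$ is not lc, it can be chosen with $H_B^\NA<0$.
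\end{prop}

We use the following case of~\cite[Theorem~1.2]{BCHM}: if $\Delta$ is a $\Q$-divisor with $(X',\Delta)$ klt, then the $\cO_X$-algebra $\bigoplus_m\mu_*\cO_{X'}(\lfloor m(K_{X'}+\Delta)\rfloor)$ is finitely generated. The relative bigness hypothesis of that theorem holds because $\mu$ is birational. We also need a classical fact on Rees valuations (compare~\cite[Chapter~10]{HS} and~\cite[\S4.3]{BHJ}), which we prove directly.

\begin{lem}\label{lem:rees}
Let $(w_i)_{i\in I}$ be a nonempty finite family of divisorial valuations on $X$. Let $\fa\subset\cO_X$ be an ideal such that, for all $p\in\N$ and all affine open $U\subset X$,
\begin{equation}\label{equ:powers}
\fa^p(U)=\{f\in\cO_X(U)\mid w_i(f)\ge p\text{ for all $w_i$ centered in $U$}\}.
\end{equation}
Then $(X,L)$ has a nontrivial normal, ample test configuration such that:
\begin{itemize}
\item[(i)] every nontrivial $v_E$ is one of the $w_i$;
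\item[(ii)] if $f\in\cO_X(U)$ satisfies $v_E(f)\ge p$ for all nontrivial $v_E$ centered in $U$, then $f\in\fa^p(U)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cX$ be the normalized blow-up of $X\times\A^1$ along the invariant ideal $\fb=\fa+(t)$, and write $\fb\cO_\cX=\cO_\cX(-\Gamma)$. Subtracting a small positive rational multiple of $\Gamma$ from the pull-back of $L$ gives an ample test configuration $(\cX,\cL)$.

Over $U$, the chart of the blow-up where $t$ generates $\fb$ is the spectrum of
$$
R:=\bigoplus_{p\in\Z}\fa^p(U)\,t^{-p},\qquad\text{where }\fa^p=\cO_X\text{ for }p\le0.
$$
Extend $w_i$ to a valuation $W_i$ of $k(X)(t)$ by $W_i(\sum_pf_pt^p)=\min_p(w_i(f_p)+p)$. By \eqref{equ:powers}, $R$ is the subring of $\cO_X(U)[t,t^{-1}]$ defined by the conditions $W_i\ge0$, for $w_i$ centered in $U$. In particular $R$ is normal, so $\Spec R$ is open in $\cX$. The ideal $tR$ is defined by the conditions $W_i\ge1$, so its radical is the intersection of the primes $\fp_i=R\cap\{W_i>0\}$. A component $E$ of $\cX_0$ that meets $\Spec R$ therefore corresponds to some $\fp_i$. The valuation ring of $W_i$ dominates the discrete valuation ring $R_{\fp_i}$, and so equals it. As $W_i(t)=1$, we get $v_E=w_i$. Such a component exists as soon as some $w_i$ is centered in $U$, because $t$ is then not a unit of $R$. Hence $\cX$ is nontrivial.

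The complement of these charts in the blow-up is $\Proj\bigoplus_{p\ge0}\fa^p$, since $\fb^p/t\fb^{p-1}=\fa^p$ for $p\ge1$. It is irreducible and birational to $X\times\{0\}$. Any remaining component $E$ maps onto it, so $v_E$ is trivial. This proves~(i).

In the situation of~(ii), $t^{-p}f$ has no pole along any prime divisor of the normal variety $\Spec R$. Thus $t^{-p}f\in R$, that is, $f\in\fa^p(U)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
The set $I:=\{i\mid A_i\le0\}$ is nonempty. For an integer $q\ge1$, put
$$
\Delta:=\sum_{i\in I}\left(1-\tfrac1q\right)F_i+\sum_{i\notin I}\max\{1-A_i,0\}F_i.
$$
The coefficients lie in $[0,1)$, so $(X',\Delta)$ is klt. By \eqref{equ:res},
$$
D:=K_{X'}+\Delta-\mu^*(K_X+B)=-\sum_{i\in I}\left(\tfrac1q-A_i\right)F_i+\sum_{i\notin I}\max\{A_i-1,0\}F_i.
$$
The last sum is effective, and it is exceptional because $B$ is effective. As $X$ is normal, for divisible $m$ the sheaf $\fa_m:=\mu_*\cO_{X'}(mD)$ is therefore the ideal of $\cO_X$ defined by the conditions $\ord_{F_i}\ge m(\frac1q-A_i)$, $i\in I$. By finite generation, we can choose $m$ with $\fa_{pm}=\fa_m^p$ for all $p\in\N$. Lemma~\ref{lem:rees} then applies to
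$$
\fa:=\fa_m,\qquad w_i:=\frac{q}{m(1-qA_i)}\ord_{F_i}\quad(i\in I).
$$
The resulting test configuration has $A(v_E)\le0$ for all $E$, and hence $H_B^\NA\le0$.

Suppose now that $(X,B)$ is not lc, say $A_1<0$. Fix an affine open set $U$ meeting $\mu(F_1)$, and a nonzero $f\in\cO_X(U)$ that vanishes on $U\cap\mu(F_i)$ for all $i\in I$. These choices do not depend on $q$. If our test configuration has $H_B^\NA=0$, then every nontrivial $v_E$ is a $w_i$ with $A_i=0$. Those centered in $U$ satisfy
$$
v_E(f^m)=q\ord_{F_i}(f)\ge q.
$$
Lemma~\ref{lem:rees}~(ii) gives $f^m\in\fa^q(U)$. Thus $w_1(f^m)\ge q$, which reads
$$
\ord_{F_1}(f)\ge1+q|A_1|.
$$
This fails for $q\gg1$, and for such $q$ we have $H_B^\NA<0$.
\end{proof}

\subsection{Proof of Theorem C}
If $(X,B)$ is lc, then $A(v_E)\ge0$ for all $E$, so $H_B^\NA\ge0$. If it is klt, then $H_B^\NA\ge\delta J^\NA$ by Proposition~\ref{prop:lower}. By Corollary~B, the measure of a nontrivial normal, ample test configuration is not a Dirac mass, so $J^\NA>0$ and $H_B^\NA>0$. Both converse implications are contained in Proposition~\ref{prop:neg}.\qed

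\end{document}
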